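\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Yam}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{The Yamabe flow from an arbitrary conic metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact conic manifold of dimension at least three is the initial datum of exactly one maximal Yamabe flow. Nothing is assumed about the cross-section, and uniqueness needs no condition at the tips. According to the sign of an eigenvalue of its cross-section, each tip turns instantly into an asymptotically scalar-flat tip, a cusp or a cylindrical end, and we give its asymptotics at all positive times. The life span is finite exactly when the Yamabe constant is positive; otherwise we determine the limit of the flow. The curvature condition of earlier work turns out to be necessary and sufficient for the tips to keep their initial shape.
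\end{abstract}
\maketitle

\section{Introduction}

Let $\mathcal B$ be a compact connected manifold of dimension $n+1\ge3$ with boundary components $Y_1,\dots,Y_N$, $N\ge1$, and let $M$ be its interior. A \emph{conic metric} is a Riemannian metric $g_0$ on $M$ which on a collar $(0,1)\times\partial\mathcal B$ reads
$$
g_0=dx^2+x^2h(x),
$$
where the metrics $h(x)$ on $\partial\mathcal B$ depend smoothly on $x\in[0,1)$. We study the Yamabe flow
\begin{equation}\label{YF}
\partial_tg=-R_{g}\,g,\qquad g(0)=g_0,
\end{equation}
where $R_g$ is the scalar curvature. By a \emph{solution} we mean a family of metrics that is continuous on $M\times[0,T)$ and smooth for $t>0$. No behaviour is prescribed as $x\to0$. Every solution has the form $g(t)=f(t)g_0$.

Roidos \cite[Theorem 1.1]{Ro} solved \eqref{YF} for a short time, uniquely within a scale of Mellin--Sobolev spaces, under the hypothesis
\begin{equation}\label{hyp}
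R_{h(0)}=n(n-1).
\end{equation}
If \eqref{hyp} fails, then $R_{g_0}$ is of order $x^{-2}$ and does not belong to $L^{(n+1)/2}$. We remove the hypothesis, the restriction to short times and the restriction on the uniqueness class.

Put $m=\frac{n+3}{n-1}$ and $a=\frac{n-1}{4n}$, and let $\mu_j<\mu_j'$ be the two lowest eigenvalues of
$$
P_j=-\Delta_{h(0)}+aR_{h(0)}\qquad\text{on } Y_j .
$$
If $\mu_j\ge0$, let $\phi_j>0$ be the first eigenfunction, normalized by $\int\phi_j^{m+1}=\int\phi_j^2$. If $\mu_j<0$, let $\phi_j$ be the unique positive solution of $P_j\phi_j+a\phi_j^m=0$. For $\mu_j>0$ set
$$
\alpha_j=\frac{2\sqrt{\mu_j}}{n-1},\qquad
\beta_j=\min\Big\{1,\ 2\alpha_j,\ \sqrt{\mu_j'}-\sqrt{\mu_j}\Big\},
$$
and let $\iota_j=1$ if $\sqrt{\mu_j'}-\sqrt{\mu_j}=\min\{1,2\alpha_j\}$ and $\iota_j=0$ otherwise.

\begin{theorem}\label{main}
For every conic metric $g_0$ there are $T\in(0,\infty]$ and a solution $g(t)=f(t)g_0$ of \eqref{YF}, smooth on $M\times[0,T)$, of which every other solution is a restriction. It satisfies $R_{g(t)}\ge-1/t$. Near $Y_j$ the following holds as $x\to0$, locally uniformly in $t\in(0,T)$.
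\begin{itemize}
\item[(i)] If $\mu_j>0$, then $R_{g(t)}$ is bounded near $Y_j$ and
$$
f=c_j(t)\,\phi_j^{\frac4{n-1}}\,x^{2\alpha_j-2}\big(1+O(x^{\beta_j}|\log x|^{\iota_j})\big),
$$
where $c_j$ is positive and locally Lipschitz on $(0,T)$.
\item[(ii)] If $\mu_j=0$, then
$$
f=n(n+1)\,t\,\phi_j^{\frac4{n-1}}\,(x\log x)^{-2}\big(1+o(1)\big).
$$
\item[(iii)] If $\mu_j<0$, then, for some $\delta>0$,
$$
f=t\,\phi_j^{\frac4{n-1}}\,x^{-2}\big(1+O(x^\delta)\big).
$$
\end{itemize}
The error terms keep their bounds under repeated application of $x\partial_x$ and of vector fields on $Y_j$.
\end{theorem}

In case (i) the tip stays at finite distance and is modelled on a scalar-flat metric that is homogeneous under dilations. For example, if $R_{h(0)}$ is a positive constant on $Y_j$, the model is the cone over $\alpha_j^2h(0)$, and this cross-section has scalar curvature $n(n-1)$. So the flow itself enforces \eqref{hyp}. In case (ii) the tip becomes a complete cusp of finite volume, and in case (iii) a complete end of cylindrical type.

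The global behaviour depends on the Yamabe constant
$$
\Yam=\inf_{0\ne\varphi\in C_c^\infty(M)}
\frac{\int_M\big(a^{-1}|\nabla\varphi|_{g_0}^2+R_{g_0}\varphi^2\big)\,d\mathrm{vol}_{g_0}}{\|\varphi\|_{L^{m+1}(g_0)}^2}\in[-\infty,\infty).
$$

\begin{theorem}\label{long}
The time $T$ is finite if and only if $\Yam>0$. More precisely:
\begin{itemize}
\item[(i)] If $\Yam<0$, which is the case whenever some $\mu_j<0$, then exactly one metric $g_\infty$ on $M$ is conformal to $g_0$ and has scalar curvature $-1$. For some $C>0$,
$$
t\,g_\infty\le g(t)\le(t+C)\,g_\infty,\qquad t\ge1 .
$$
\item[(ii)] If $\Yam=0$ and all $\mu_j>0$, then there is a scalar-flat metric $g_\infty$ conformal to $g_0$ such that $g(t)/g_\infty\to1$ uniformly on $M$ as $t\to\infty$. If $\Yam=0$ and some $\mu_j=0$, then $g(t)\to0$ locally uniformly as $t\to\infty$.
\item[(iii)] If $\Yam>0$, then all $\mu_j>0$, $g(t)\to0$ locally uniformly as $t\to T$, and
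$$
\Yam\,(T-t)\le\Vol(M,g(t))^{\frac2{n+1}}\le C(T-t),\qquad 0\le t<T .
$$
In particular, the volume-normalized flow exists for all time.
\end{itemize}
\end{theorem}

We make no claim about convergence of the normalized flow in case (iii). It can fail already for orbifolds, by an example of Viaclovsky; see \cite[Section 6]{CLV}.

The first corollary shows that \eqref{hyp} is exactly the condition for the conclusion of \cite{Ro}, and extends that conclusion to the whole life span. As in \cite{Ro}, $\mathcal H_p^{r,\gamma}$ denotes the Mellin--Sobolev spaces, and $\mathbb R_\omega^+$ consists of a fixed cut-off function multiplied by a positive constant near each $Y_j$. Let $\lambda_1<0$ be the largest non-zero eigenvalue of $\Delta_{h(0)}$, and put
$$
\beta=\min\Big\{1,\ \sqrt{\tfrac{(n-1)^2}{4}-\lambda_1}-\tfrac{n-1}2\Big\}.
$$

\begin{corollary}\label{sharp}
Condition \eqref{hyp} holds if and only if, for some $t\in(0,T)$, the function $f(t)$ extends continuously to $\mathcal B$ with positive, locally constant boundary values. In that case $f=c_j(t)+O(x^\beta|\log x|)$ near $Y_j$ for all $t\in(0,T)$. Moreover, for every $T_0<T$,
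$$
f\in W^{1,q}\big([0,T_0];\mathcal H_p^{r,\gamma}\big)\cap L^q\big([0,T_0];\mathcal H_p^{r+2,\gamma+2}\oplus\mathbb R^+_\omega\big)
$$
whenever $r\ge0$, $p,q\in(1,\infty)$, $\frac{n+1}p+\frac2q<1$ and $\frac2q<\gamma-\frac{n-3}2<\beta$.
\end{corollary}

The second corollary describes the region $x\sim\sqrt t$, where the initial tip passes into the new one. Write $D_\lambda(x,y)=(\lambda x,y)$.

\begin{corollary}\label{soliton}
The cone $dx^2+x^2h(0)$ on $(0,\infty)\times Y_j$ is the initial datum of a unique maximal Yamabe flow $g_j(t)$. This flow is an expanding soliton, $g_j(t)=t\,D_{1/\sqrt t}^*\,g_j(1)$ for all $t>0$. As $\lambda\to0$, the flows $\lambda^{-2}D_\lambda^*g(\lambda^2t)$ converge to $g_j(t)$, smoothly on compact subsets of $(0,\infty)\times Y_j\times[0,\infty)$.
\end{corollary}

Apart from \cite{Ro}, the closest results are those of Bahuaud and Vertman \cite{BV1,BV2} on edge metrics, and of Lye and Vertman \cite{LV} and Carron, Lye and Vertman \cite{CLV} on more general singular spaces with positive Yamabe constant. They include long-time existence and convergence theorems. All of them require at least $R_{g_0}\in L^q$ for some $q>\frac{n+1}2$, which for a conic metric forces \eqref{hyp}; see \cite[Section 1.3]{CLV}. Shao \cite{Sh} constructed local solutions in weighted spaces for certain classes of incomplete metrics. Schulz \cite{Sc} proved uniqueness without conditions at the singular set when a submanifold of small dimension is removed from a smooth closed manifold. For points, this is a case of our uniqueness statement with round cross-sections. On surfaces such a statement is false, since there is always an instantaneously complete flow \cite{GiT}. It is remarked in \cite{Sc} that existence on a general non-compact manifold was unknown; see \cite{Ma} for work on complete manifolds. Proposition \ref{exist} below gives short-time existence in that generality.

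The operators $P_j$ were used by Akutagawa and Botvinnik \cite{AB} in the elliptic Yamabe problem. Metrics of constant negative scalar curvature with conical tips or cylindrical ends were constructed in \cite{JR,CM}.

Instead of linearizing at $g_0$, we treat \eqref{YF} as a fast diffusion equation on a manifold with cylindrical ends. Our comparison principle builds on the local $L^1$ estimate of Herrero and Pierre \cite{HP}, which was applied to the Yamabe flow on punctured Euclidean space in \cite{TY}. Ends with $\mu_j<0$ need an additional argument, because there the equation has a non-Lipschitz source term. We also use the scaling argument of B\'enilan and Crandall \cite{BC} and the iteration of difference quotients from \cite[Section 5.3]{CC}.

\section{Local theory for the fast diffusion equation}

In this section $(M,\bar g)$ is any connected non-compact Riemannian manifold of dimension $n+1\ge3$, without boundary. Derivatives and integrals refer to $\bar g$, and $c,C$ are positive constants that may change from line to line. Put
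$$
\sigma=\frac1{m-1}=\frac{n-1}4,\qquad \kappa=m\sigma=1+\sigma,\qquad L=-\Delta+aR_{\bar g}.
$$
Note that $\frac1m+\frac1\kappa=1$. The metric $g=nm\,v^{m-1}\bar g$ has scalar curvature $R_g=\kappa^{-1}v^{-m}Lv$, so it evolves by the Yamabe flow if and only if
\begin{equation}\label{FD}
\partial_tv^m+Lv=0 .
\end{equation}
This equation is invariant under $v\mapsto\lambda^{-1}v(\cdot,\lambda^{m-1}t)$.

\begin{definition}
Let $\Omega$ be $M$ or an open subset with smooth boundary, and let $T_0<\infty$. A \emph{subsolution} on $\bar\Omega\times[0,T_0]$ is a continuous function $u\ge0$ which, where $u>0$ and $t>0$, is of class $C^{2,1}$ and satisfies $\partial_tu^m+Lu\le0$. A \emph{supersolution} is a continuous function $v>0$ which for $t>0$ is of class $C^{2,1}$ and satisfies $\partial_tv^m+Lv\ge0$. Solutions are always positive. The \emph{parabolic boundary} is $(\bar\Omega\times\{0\})\cup(\partial\Omega\times[0,T_0])$.
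\end{definition}

Write $\cN W=LW+\kappa W^m$. The left-hand side of \eqref{FD}, evaluated at $(t+K)^\sigma W$, equals $(t+K)^\sigma\cN W$. If $W\ge0$ and $\cN W\le0$, then $\cN(\ve W)\le0$ for $0<\ve\le1$.

We use the Krylov--Safonov theory for uniformly parabolic operators with bounded measurable coefficients, that is, the Harnack inequality, the H\"older estimate and the local maximum principle \cite[Chapter VII]{Li}. Together with Schauder estimates and scaling it gives the following \emph{interior estimates}. If a solution $v$ is comparable to a constant $\lambda$ on a unit ball, during a time interval of length comparable to $\lambda^{m-1}$, then all derivatives of $v/\lambda$ with respect to space and to $\lambda^{1-m}t$ are bounded on smaller cylinders. For smooth initial data, local two-sided bounds also give derivative bounds up to $t=0$. By \emph{interpolation} we mean the inequality $\|F\|_{C^k}^2\le C\|F\|_{C^0}\|F\|_{C^{2k}}$. Finally, we use the \emph{weak Harnack inequality} \cite[Theorem 8.18]{GT}: if $W>0$ and $-\Delta W+CW\ge0$ on a connected open set, then $\inf_KW\ge c\int_KW$ for each compact subset $K$, with $c$ independent of $W$.

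\begin{lemma}\label{kato}
Let $u$ be a subsolution and $v$ a supersolution with $u\le v$ on the parabolic boundary. For $0\le\zeta\in C_c^2(M)$ and $0\le t_1<t_2\le T_0$,
\begin{equation}\label{K}
\Big[\int_\Omega(u^m-v^m)_+\zeta\Big]_{t_1}^{t_2}\le-\int_{t_1}^{t_2}\!\!\int_\Omega(u-v)_+L\zeta .
\end{equation}
If $\bar\Omega$ is compact, then $u\le v$.
\end{lemma}

\begin{proof}
Let $G$ be smooth and convex with $G=0$ on $(-\infty,0]$, and put $z=u-v$. For $t>0$,
$$
G'(z)\,\partial_t(u^m-v^m)\le\Delta G(z)-aR_{\bar g}\,zG'(z).
$$
Multiply by $\zeta$ and integrate. There are no boundary terms, since $G(z)=G'(z)=0$ on $\partial\Omega$. Letting $G'$ increase to the indicator function of $(0,\infty)$ gives \eqref{K} for $t_1>0$, and continuity gives it for $t_1=0$. If $\bar\Omega$ is compact, then $(u-v)_+\le C(u^m-v^m)_+$. Take $\zeta=1$ on $\Omega$ and apply Gronwall's lemma.
\end{proof}

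Let $\eta\in C_c^\infty(M;[0,1])$. Then $|L\eta^{-2\sigma}|\le C\eta^{-2\sigma m}$ on $\{\eta>0\}$, so $(K+Ct)^\sigma\eta^{-2\sigma}$ is a supersolution there for every $K>0$. Lemma \ref{kato} on $\{\eta>\ve\}$, for small regular values $\ve$, shows that every solution defined near $\operatorname{supp}\eta$ satisfies
\begin{equation}\label{upper}
\eta^2v^{m-1}\le\sup_{\operatorname{supp}\eta}v(\cdot,0)^{m-1}+Ct .
\end{equation}
Here $C$ depends only on $n$ and on bounds for $\nabla\eta$, $\Delta\eta$ and $R_{\bar g}$ on $\operatorname{supp}\eta$.

\begin{proposition}\label{exist}
For every smooth $v_0>0$ on $M$ there is $T_0>0$ such that \eqref{FD} has a smooth solution on $M\times[0,T_0]$ with $v(0)=v_0$.
\end{proposition}

\begin{proof}
Fix a point $o$ and a relatively compact neighbourhood $B$ of $o$. Since $M$ is connected, every point lies in the interior of a closed coordinate ball $\{|\xi|\le1\}$ centred at $o$. Put $F=(1-|\xi|^2)^{-1}$. In this ball and outside $B$ we have $|\nabla F|^2\ge cF^4$ and $|\Delta F|\le CF^3$. So for large $k$ the function $e^{-kF}$, extended by zero, satisfies $Le^{-kF}\le0$ outside $B$.

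Cover $M$ by countably many such balls and add the corresponding functions with small positive coefficients. This gives a smooth $W$ with $0<W\le v_0/2$ on $M$ and $LW\le0$ outside $B$. Hence $LW\le CW^m$ on $M$, and $\underline v=(1-t/(2T_0))^\sigma W$ is a positive subsolution on $M\times[0,T_0]$ if $T_0$ is small.

Exhaust $M$ by smooth relatively compact domains $\Omega_i$. On $\Omega_i$ consider \eqref{FD} with initial datum $v_0$ and with smooth compatible boundary data $\ge v_0/2$. By Lemma \ref{kato}, a solution lies between $\underline v$ and $K_i(1+t)^\sigma$ for some large $K_i$. The problem is therefore uniformly parabolic and has a smooth solution $v_i$ on $[0,T_0]$; see \cite[Chapter V]{LSU}. The bounds $v_i\ge\underline v$ and \eqref{upper} are locally uniform in $i$. By the interior estimates a subsequence converges to the required solution.
\end{proof}

\begin{lemma}\label{alt}
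Let $v$ be a solution on $M\times[0,T)$, $T\le\infty$, with $Lv\ge-\kappa v^m/t$. Suppose that $v$ is bounded on $K\times[0,T)$ for each compact $K$. Then either $v(t)\to0$ locally uniformly as $t\to T$, or there are $t_i\to T$ with $\inf_i\inf_Kv(t_i)>0$ for each compact $K$.
\end{lemma}

\begin{proof}
If $v(t)$ does not tend to zero in $L^1_{loc}$, the weak Harnack inequality gives the second alternative. Otherwise $v(t)\to0$ in $L^q_{loc}$ for all $q<\infty$. For $\ve>0$ put $Z=(v-\ve)_+^3$ and $A=m\max\{v,\ve\}^{m-1}$. Locally $AZ_t-\Delta Z\le Cv^3$, and $A$ lies between positive constants. The local maximum principle, on cylinders of fixed size ending at time $t$, bounds $Z$ by $C_\ve\|v^3\|_{L^{n+2}}$, which tends to zero. So $\limsup_{t\to T}\sup_Kv(t)\le\ve$ for each compact $K$.
\end{proof}

\section{The conformal Laplacian on cylindrical ends}

We return to the conic manifold. Let $\tilde x>0$ be smooth on $M$ and equal to $x$ for $x\le\frac12$, and take $\bar g=\tilde x^{-2}g_0$. With $s=-\log x$ we have $\bar g=ds^2+h(e^{-s})$ on each end. When working on one end we drop the index $j$ and write $E(S)=[S,\infty)\times Y$ for $S\ge1$. \emph{Far out} means on $E(S)$ for some large $S$.

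On $E(1)$, the operator $L$ differs from $-\partial_s^2+P$ by an operator that contains no $\partial_s^2$ and whose coefficients are $O(e^{-s})$ with all derivatives. In particular, for fixed $\varphi\in C^\infty(Y)$ and any function $\theta(s)$,
\begin{equation}\label{model}
L(\theta\varphi)=-\theta''\varphi+\theta P\varphi+O\big(e^{-s}(|\theta|+|\theta'|)\big).
\end{equation}
Only this structure of the ends is used in the present section. The results therefore apply equally to the product $\mathbb R\times Y$.

Suppose $\mu<0$. Then $P\phi+a\phi^m=0$ has a positive solution, because a small multiple of the first eigenfunction is a subsolution and a large constant is a supersolution. It is unique, as one sees at a maximum of the quotient of two solutions. We put $w=(nm)^{-\sigma}\phi$, so that $Pw+\kappa w^m=0$. For $0\le\theta\le1$, \eqref{model} gives
\begin{equation}\label{Nw}
w^{-1}\cN(\theta w)=-\theta''-\kappa w^{m-1}(\theta-\theta^m)+O\big(e^{-s}(\theta+|\theta'|)\big).
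\end{equation}

\begin{lemma}\label{open}
Let $\mu<0$ and $\ve\in(0,1)$. Every supersolution $v$ on $E(S)\times[0,T_0]$ satisfies $v\ge(1-\ve)t^\sigma w$ far out, for all $t\in[0,T_0]$.
\end{lemma}

\begin{proof}
Let $\xi=\cos(\delta(s-s_0))$ for $|s-s_0|\le\frac\pi{2\delta}$, and let $\theta=(1-\ve)\xi^2$. By \eqref{Nw},
$$
\frac{\cN(\theta w)}{(1-\ve)w}\le-2\xi'^2+\Big(2\delta^2-\kappa w^{m-1}\big(1-(1-\ve)^{m-1}\big)\Big)\xi^2+Ce^{-s}(\xi^2+\xi'^2).
$$
This is non-positive if $\delta$ is small and then $s_0$ is large. Lemma \ref{kato} gives $t^\sigma\theta w\le v$. Now evaluate at $s=s_0$.
\end{proof}

The following comparison principle has no hypothesis at infinity.

\begin{theorem}\label{comp}
Let $\bar\Omega$ be $M$ or $E(S)$. If $u$ is a subsolution, $v$ is a supersolution and $u\le v$ on the parabolic boundary, then $u\le v$ on $\bar\Omega\times[0,T_0]$.
\end{theorem}

\begin{proof}
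Fix a small $\ve>0$. Choose a smooth $\Psi>0$ on $M$ which far out equals $(1-e^{-s/2})\phi$ on the ends with $\mu\ge0$, and $e^{-\ve s}w$ on those with $\mu<0$. Then $\Psi$ is bounded and $|\nabla\Psi|+|L\Psi|\le C\Psi$. By \eqref{model}, $L\Psi\ge0$ far out on the ends with $\mu\ge0$. On the other ends $\Psi$ is integrable and
$$
-L\Psi=\big(\kappa w^{m-1}+\ve^2+O(e^{-s})\big)\Psi .
$$
Since $\kappa/m=\sigma$, these facts and Lemma \ref{open} give, for $\ve$ small enough,
\begin{equation}\label{weight}
\int_{\{L\Psi<0\}}\Psi<\infty,\qquad
\frac{(-L\Psi)_+}{mv^{m-1}}\le\Big(\frac{\sigma+\frac12}t+C\Big)\Psi\quad\text{on }\Omega\times(0,T_0].
\end{equation}

Let $\chi_\ell$ be a cut-off function equal to $\chi(s/\ell)$ on the ends and to $1$ elsewhere, where $0\le\chi\le1$, $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Fix an integer $k\ge2\kappa$ and put $\zeta=\Psi\chi_\ell^k$. Then $L\zeta=\chi_\ell^kL\Psi+F$, where $F$ is supported in $\{\ell\le s\le2\ell\}$ and $|F|\le C\ell^{-1}\Psi\chi_\ell^{k-2}$. Hence
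$$
\ve_\ell:=\Big(\int|F|^\kappa\zeta^{-\sigma}\Big)^{1/\kappa}\le C\ell^{(1-\kappa)/\kappa}\longrightarrow0\qquad\text{as }\ell\to\infty .
$$
Let $I(t)=\int_\Omega(u^m-v^m)_+\zeta$. We have
$$
(u-v)_+^m\le(u^m-v^m)_+,\qquad mv^{m-1}(u-v)_+\le(u^m-v^m)_+ .
$$
By H\"older's inequality, $\int_\Omega(u-v)_+|F|\le\ve_\ell I^{1/m}$. The term $\int_\Omega(u-v)_+\chi_\ell^k(-L\Psi)_+$ can be estimated by either part of \eqref{weight}. So \eqref{K} gives, for the upper right Dini derivative,
$$
D^+I\le\min\Big\{CI^{1/m},\ \Big(\frac{\sigma+\frac12}t+C\Big)I\Big\}+\ve_\ell I^{1/m},
$$
with $C$ independent of $\ell$. Put $J=I^{1/\kappa}$ and $\varrho=(\sigma+\frac12)/\kappa<1$. Where $J>0$,
$$
D^+J\le C+\ve_\ell\qquad\text{and}\qquad D^+\big(t^{-\varrho}e^{-Ct}J\big)\le\ve_\ell\,t^{-\varrho}.
$$
Since $J(0)=0$, the first inequality gives $J=O(t)$, so that $t^{-\varrho}J\to0$ as $t\to0$. Integrating the second from the last zero of $J$ before $t$ now gives $J(t)\le\ve_\ell\,e^{Ct}t/(1-\varrho)$. Let $\ell\to\infty$.
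\end{proof}

\begin{proposition}\label{max}
For every smooth $v_0>0$ on $M$ there is a smooth solution $v$ of \eqref{FD} on $M\times[0,T)$, with $v(0)=v_0$, of which every solution with this initial datum is a restriction. The function $t^{-\sigma}v$ is non-increasing in $t$, so that $Lv\ge-\kappa v^m/t$. If $T<\infty$, then $v(t)\to0$ locally uniformly as $t\to T$.
\end{proposition}

\begin{proof}
Proposition \ref{exist} and Theorem \ref{comp} give a unique maximal smooth solution. For $\lambda>1$, the function $\lambda^{-\sigma}v(\cdot,\lambda t)$ is a solution with smaller initial datum, so it lies below $v$. This proves the monotonicity.

Let $T<\infty$. By \eqref{upper}, Lemma \ref{alt} applies. In its second alternative, monotonicity bounds $v$ from below on $K\times[T/2,T)$ for each compact $K$. Then $v$ extends smoothly and positively to $t=T$, and Proposition \ref{exist} continues it beyond $T$, a contradiction. Hence $v(t)\to0$. Any other solution agrees with $v$ by Theorem \ref{comp}, and so cannot exist up to a finite $T$.
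\end{proof}

The last tool is a linear estimate on an end with $\mu>0$. Put
$$
\nu=\sqrt\mu,\qquad\psi=e^{-\nu s}\phi,\qquad \cD=\Delta+2\langle\nabla\log\psi,\nabla\,\cdot\,\rangle .
$$
Then $(m-1)\nu=2\alpha$ and $L(\psi U)=UL\psi-\psi\,\cD U$. For functions of $s$ alone we have $\cD\theta=\theta''-(2\nu+O(e^{-s}))\theta'$. Thus, far out,
\begin{equation}\label{Dexp}
\cD s<0,\qquad \cD e^{-\lambda s}\ge\nu\lambda\,e^{-\lambda s}\quad\text{for all }\lambda>0 .
\end{equation}

\begin{lemma}\label{holder}
Given $\Lambda\ge1$ and $\delta>0$ there is $\vartheta\in(0,1)$, and given also $\tau_0>0$ there are $S_0$ and $C$, with the following property. Let $A$ and $U$ be smooth on $E(1)\times[t_1,t_2]$, with
$$
\Lambda^{-1}\le e^{2\alpha s}A\le\Lambda,\qquad|U|\le1,\qquad|AU_t-\cD U|\le e^{-\delta s}.
$$
Then, for $t,t'\in[t_1+\tau_0,t_2]$, $S\ge S_0$ and $z\in E(S_0)$,
\begin{gather}
\osc_{E(S)\times[t-e^{-2\alpha S},\,t]}U\le Ce^{-2\alpha\vartheta S},\label{osc}\\
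|U(z,t)-U(z,t')|\le C|t-t'|^\vartheta .\label{timeH}
\end{gather}
\end{lemma}

\begin{proof}
Put $\cL=A\partial_t-\cD$ and $H=\max\{1,4\Lambda/(\alpha\nu)\}$. Fix $t$. For large $S$ let $\mathcal C(S)=E(S)\times[t-He^{-2\alpha S},t]$, and let $\omega(S)$ be the oscillation of $U$ on $\mathcal C(S)$. Parametrize time in $\mathcal C(S)$ as $t+He^{-2\alpha S}\tau$, with $\tau\in[-1,0]$. Since $\cL s>0$, adding $\ve s$ shows that the maximum principle for $\cL$ holds for bounded functions on such cylinders.

One of the functions $U-\inf_{\mathcal C(S)}U$ and $\sup_{\mathcal C(S)}U-U$, call it $Z$, is at least $\omega(S)/2$ at a given point with $s=S+1$ and $\tau=-\frac34$. In the variables $(s,y,\tau)$ the operator $\cL$ is uniformly parabolic on $[S,S+2]\times Y\times[-1,0]$. As $Y$ is connected, the Harnack inequality gives
$$
z_0:=\inf\big\{Z:\ s=S+1,\ -\tfrac12\le\tau\le0\big\}\ge c\,\omega(S)-Ce^{-\delta S}.
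$$
Let $B=8(\tau+\frac12)+e^{-2\alpha(s-S)}-1$. Then $\cL B\le0$, by \eqref{Dexp} and the choice of $H$. Moreover $B\le4$ everywhere, $B\le0$ for $\tau=-\frac12$, and $B\ge1$ for $\tau\ge-\frac14$. The bounded function
$$
Z-\tfrac14z_0B+(\nu\delta)^{-1}\big(e^{-\delta S}-e^{-\delta s}\big)
$$
is an $\cL$-supersolution on $\{s\ge S+1,\ \tau\ge-\frac12\}$, and it is non-negative on the parabolic boundary. Hence $Z\ge z_0/4-Ce^{-\delta S}$ for $s\ge S+1$ and $\tau\ge-\frac14$. Choosing $d\ge1$ with $e^{-2\alpha d}\le\frac14$, we obtain
$$
\omega(S+d)\le(1-c)\,\omega(S)+Ce^{-\delta S}.
$$
Iteration gives $\omega(S)\le Ce^{-2\alpha\vartheta S}$ for some $\vartheta$ independent of $\tau_0$, and hence \eqref{osc}. We may assume that $2\alpha\vartheta\le\delta$ and that $\vartheta$ does not exceed the Krylov--Safonov H\"older exponent.

For \eqref{timeH} let $z=(s,y)$ with $s$ large, and let $t'<t$. We may assume that $t-t'$ is small. If $t-t'\ge He^{-2\alpha s}$, use the bound for $\omega(S)$ with $He^{-2\alpha S}=t-t'$. Otherwise the interior H\"older estimate gives
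$$
|U(z,t)-U(z,t')|\le C\big(\omega(s-1)+e^{-\delta s}\big)\big(e^{2\alpha s}(t-t')\big)^\vartheta\le C(t-t')^\vartheta .\qedhere
$$
\end{proof}

\section{The flow of a conic metric}

\subsection*{Proof of Theorem \ref{main}}

Let $v$ be the solution given by Proposition \ref{max} for $v_0=(nm)^{-\sigma}\tilde x^{2\sigma}$. Then $f=nm\,v^{m-1}\tilde x^{-2}$. The proposition yields existence, uniqueness and $R_g\ge-1/t$.

It remains to study one end, on which $v_0=(nm)^{-\sigma}e^{-2\sigma s}$. Fix $T_0<T$; constants may depend on $T_0$. On any fixed compact set, $v$ lies between positive constants for $t\le T_0$. All comparisons below are applications of Theorem \ref{comp} on some $E(S)$.

\subsubsection*{The case $\mu<0$}
By Lemma \ref{open}, $v\ge\frac12t^\sigma w$ on $E(S)$ for large $S$. Let $\theta=1-z$ with $z=\frac12e^{-\delta(s-S)}$ and $0<\delta\le1$. Since $\theta-\theta^m\ge cz$ and $e^{-s}\le2e^{-S}z$, \eqref{Nw} gives $\cN(\theta w)\le0$ for $\delta$ small and $S$ large. Hence $v\ge t^\sigma(1-z)w$ on $E(S)$.

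For the upper bound take instead $\theta=(\sqrt t+z)^{2\sigma}$ with $z=Ke^{-\delta s}$. Then
$$
\partial_t\theta^m=\kappa\theta\Big(1+\frac z{\sqrt t}\Big),\qquad|\partial_s\theta|\le C\theta,\qquad|\partial_s^2\theta|\le C\delta^2\theta\frac z{\sqrt t}.
$$
By \eqref{model},
$$
\partial_t(\theta w)^m+L(\theta w)\ge\theta w\Big(\big(\kappa w^{m-1}-C\delta^2\big)\frac z{\sqrt t}-Ce^{-s}\Big).
$$
For $\delta$ small and $K$ large, $\theta w$ is therefore a supersolution on $E(1)\times[0,T_0]$, and it dominates $v$ on the parabolic boundary. Thus $v=t^\sigma w(1+O(e^{-\delta s}))$, locally uniformly for $t>0$. The interior estimates and interpolation give the same bound for all spatial derivatives, with $\delta/2$ in place of $\delta$. This proves (iii).

\subsubsection*{The case $\mu=0$}
By the normalization of $\phi$, the function $\phi-\phi^m$ is orthogonal to $\ker P$. Choose $\xi\in C^\infty(Y)$ with $P\xi=\kappa(\phi-\phi^m)$. For $\lambda,b>0$ define on $E(S)$
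$$
W=\lambda\rho^{-2\sigma}\phi+\lambda^m\rho^{-2\kappa}\xi,\qquad\rho=s+(b-1)S .
$$
Note that $\rho$ lies between $s$ and $bs$. Define $\lambda_*$ by $\lambda_*^{m-1}=2\sigma(2\sigma+1)/\kappa=(n+1)/m$. Since $2\kappa=2\sigma+2=2\sigma m$, \eqref{model} gives
$$
\cN W=\rho^{-2\kappa}\Big(\kappa\lambda\big(\lambda^{m-1}-\lambda_*^{m-1}\big)\phi+O\big(\rho^{-2}+\rho^2e^{-s}\big)\Big).
$$
So if $\lambda\ne\lambda_*$ and $S\ge S(\lambda,b)$, then $\cN W$ has the sign of $\lambda-\lambda_*$, and $\frac12\le W/(\lambda\rho^{-2\sigma}\phi)\le2$.

First take $b=1$. Compare $v$ with $\ve t^\sigma W$ for $\lambda=\lambda_*/2$ and small $\ve$, and with $(t+K)^\sigma W$ for $\lambda=2\lambda_*$ and large $K$. This gives
\begin{equation}\label{cusp}
C_0^{-1}t^\sigma s^{-2\sigma}\le v\le C_0s^{-2\sigma}\qquad\text{on }E(1)\times[0,T_0].
\end{equation}
Next let $\lambda<\lambda_*$ be arbitrary. Choose $b$ so large that $2\lambda b^{-2\sigma}\max\phi\le C_0^{-1}$, and then $S$ large. By \eqref{cusp}, $t^\sigma W\le v$ at $s=S$, and hence on $E(S)$.

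Finally let $\lambda>\lambda_*$ and $\ve>0$. Choose $b<1$ so small that $\frac12\ve^\sigma\lambda b^{-2\sigma}\min\phi\ge C_0$. For large $S$ we have $v\le\ve^\sigma W$ at $s=S$, by \eqref{cusp}. The same inequality holds on $E(S)$ at $t=0$, because $v_0$ decays exponentially. Hence $v\le(t+\ve)^\sigma W$ on $E(S)$.

Since $\rho/s\to1$, we conclude that $s^{2\sigma}v\to\lambda_*t^\sigma\phi$ as $s\to\infty$, uniformly on $Y\times[0,T_0]$. The interior estimates and interpolation give convergence of all spatial derivatives, locally uniformly for $t>0$. As $nm\lambda_*^{m-1}=n(n+1)$, this proves (ii).

\subsubsection*{The case $\mu>0$: two-sided bounds}
Fix $0<\delta<\min\{1,2\alpha\}$ and $0<\gamma<\min\{\nu,2\sigma\}$. Put $\psi_\pm=(1\pm e^{-\delta s})\psi$ and $X=e^{-\gamma s}\phi$. By \eqref{model}, far out,
\begin{equation}\label{psipm}
\mp L\psi_\pm\ge c\,e^{-(\nu+\delta)s},\qquad LX\ge cX .
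\end{equation}
Since $m\nu=\nu+2\alpha>\nu+\delta$, we have $\cN\psi_+\le0$ far out. Comparison with $\ve t^\sigma\psi_+$ and with $KX$ gives
\begin{equation}\label{rough}
c\,t^\sigma\psi\le v\le KX\qquad\text{on }E(1)\times[0,T_0].
\end{equation}
If $T<\infty$, then $K$ can be chosen independently of $T_0$, by \eqref{upper}.

To improve the upper bound, fix $t_0\in(0,T_0)$ and an integer $k\ge2$ with $k(m-1)\gamma>\nu+\delta$. With $b(t)=(1-t/t_0)_+$, consider on $E(S)$
$$
\bar v=K\big(b^kX+2e^{(\nu-\gamma)S}\psi_-\big).
$$
For large $S$ we have $\bar v\le3KX$, and $\bar v\ge KX\ge v$ on the parabolic boundary. By \eqref{psipm},
$$
K^{-1}\big(\partial_t\bar v^m+L\bar v\big)\ge\big(cb-Ce^{-(m-1)\gamma s}\big)b^{k-1}X+c\,e^{-(\nu+\delta)s},
$$
with constants independent of $S$. The first term on the right is negative only where $b\le Ce^{-(m-1)\gamma s}$, and there it is at least $-Ce^{-k(m-1)\gamma s}$. So $\bar v$ is a supersolution for large $S$, and $v\le\bar v$. As $b=0$ for $t\ge t_0$, we obtain
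\begin{equation}\label{two}
c\,\psi\le v\le C\psi\qquad\text{on }E(1)\times[t_0,T_0].
\end{equation}

\subsubsection*{The case $\mu>0$: bounded scalar curvature}
In this step we shrink $[t_0,T_0]$ finitely many times by arbitrarily small amounts. Put $u=v/\psi$ and $A=mv^{m-1}$. By \eqref{two}, $u$ and $e^{2\alpha s}A$ lie between positive constants. Moreover
\begin{equation}\label{ueq}
Au_t-\cD u=Vu,\qquad V=-\psi^{-1}L\psi=O(e^{-s}).
\end{equation}
So Lemma \ref{holder} applies to a multiple of $u$. Near $s=s_0$, the interior estimates bound all derivatives of $u$ with respect to $s$, $y$ and $e^{2\alpha s_0}t$. Interpolating in time with \eqref{osc}, we get
\begin{equation}\label{Aut}
|Au_t|\le Ce^{-\delta_1s}\qquad\text{for some }\delta_1\in(0,1].
\end{equation}
Let $\vartheta$ be the exponent of Lemma \ref{holder} for this $A$ and $\delta_1$. We may take it irrational.

Suppose that $u$ is H\"older continuous in $t$ with exponent $\eta\in[0,1)$, uniformly on $E(1)$. For $\eta=0$ this just means that $u$ is bounded. Then $U=\ve^{-\eta}(u(t)-u(t-\ve))$ is bounded uniformly in small $\ve>0$, and
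$$
A(t)U_t-\cD U=VU-\ve^{-\eta}\big(A(t)-A(t-\ve)\big)u_t(t-\ve).
$$
We have $|A(t)-A(t-\ve)|\le CA(t-\ve)|u(t)-u(t-\ve)|$. By \eqref{Aut}, the right-hand side of the equation is therefore $O(e^{-\delta_1s})$, uniformly in $\ve$. Now \eqref{timeH}, and the smoothness of $u$ on compact sets, give
$$
|u(t)-2u(t-\ve)+u(t-2\ve)|\le C\ve^{\eta+\vartheta}\qquad\text{on }E(1).
$$
Hence $u$ is uniformly H\"older in $t$ with exponent $\eta+\vartheta$ if $\eta+\vartheta<1$, and uniformly Lipschitz if $\eta+\vartheta>1$; see \cite[Lemma 5.6]{CC}. Starting from $\eta=0$, we reach $|u_t|\le C$ in finitely many steps.

Thus $R_g=-(m-1)u_t/u$ is bounded. It solves $\partial_tR_g=n\Delta_gR_g+R_g^2$, and Schauder estimates in the rescaled variables show that all its spatial $\bar g$-derivatives are bounded too.

\subsubsection*{The case $\mu>0$: the expansion}
Put $\beta'=\min\{1,2\alpha\}$ and $\nu'=\sqrt{\mu'}$. Since $Lv=\kappa R_gv^m$, at each time we have
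$$
(-\partial_s^2+P)v=F,\qquad F=O\big(e^{-(\nu+\beta')s}\big)\ \text{with all spatial derivatives}.
$$
Write $v=\theta(s)\phi+v^\perp$, with $v^\perp(s,\cdot)$ orthogonal to $\phi$ in $L^2(Y,h(0))$. The bounded function $\theta$ satisfies $-\theta''+\nu^2\theta=O(e^{-(\nu+\beta')s})$. Hence $\theta=\hat c(t)e^{-\nu s}+O(e^{-(\nu+\beta')s})$ for some $\hat c(t)$.

On $\phi^\perp$ we have $P\ge\nu'^2$, and $-\partial_s^2+P$ has the Green kernel $\frac12P^{-1/2}e^{-|s-r|\sqrt P}$ on $\mathbb R$. Cutting $v^\perp$ off near $s=1$, we find for $s\ge2$
$$
\|v^\perp(s)\|_{L^2(Y)}\le C\int_1^\infty e^{-\nu'|s-r|}e^{-(\nu+\beta')r}\,dr\le Cs^{\iota_j}e^{-(\nu+\beta_j)s}.
$$
Since $(-\partial_s^2+P)(v-\hat c\psi)=F$, local elliptic estimates give
$$
v=\hat c(t)\psi+O\big(s^{\iota_j}e^{-(\nu+\beta_j)s}\big)
$$
with all spatial derivatives. As the uniform limit of $u$ for $s\to\infty$, the function $\hat c$ is positive and Lipschitz. This proves (i), with $c_j=nm\,\hat c^{\,m-1}$. \hfill$\square$

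\subsection*{Proof of Theorem \ref{long}}

The lower bounds in Lemma \ref{open}, \eqref{cusp} and \eqref{rough} did not use the form of the initial datum. They match the upper bounds proved for $v$. Consequently, for any solution $\hat v$ of \eqref{FD} on $M\times[0,1]$ and any $t_0\in(0,T)$,
\begin{equation}\label{minimal}
v(t_0)\le C\,\hat v(1)\qquad\text{on }M .
\end{equation}

Let $Q(\varphi)=\int\varphi L\varphi$. By conformal invariance, $a\Yam=\inf Q(\varphi)/\|\varphi\|_{m+1}^2$. Take $\varphi$ to be the first eigenfunction of $P_j$ multiplied by $\chi(s/\ell)$, where $0\ne\chi\in C_c^\infty((1,2))$. Then $Q(\varphi)=c\mu_j\ell+O(1/\ell)$, while $\|\varphi\|_{m+1}\to\infty$ as $\ell\to\infty$. So $\mu_j<0$ implies $\Yam<0$, and $\mu_j=0$ implies $\Yam\le0$ (compare \cite{AB}). The cases below are therefore exhaustive.

\subsubsection*{The case $\Yam<0$}
On some smooth relatively compact domain, $L$ has a negative first Dirichlet eigenvalue, with eigenfunction $\varphi>0$. For small $\ve$ we have $\cN(\ve\varphi)\le0$, so $v\ge\ve t^\sigma\varphi$ by Lemma \ref{kato}. Proposition \ref{max} now gives $T=\infty$.

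The functions $t^{-\sigma}v(t)$ decrease to a limit $W$ and satisfy $\cN(t^{-\sigma}v(t))\ge0$. By the weak Harnack inequality, $W$ is locally bounded from below by positive constants. The solutions $\lambda^{-\sigma}v(\cdot,\lambda t)$ thus converge to $t^\sigma W$ as $\lambda\to\infty$, locally smoothly for $t>0$. Hence $\cN W=0$, which means that $g_\infty=nmW^{m-1}\bar g$ has scalar curvature $-1$.

We have $v\ge t^\sigma W$ by monotonicity. Applying \eqref{minimal} to $\hat v=(1+t)^\sigma W$ gives $v(1)\le(1+C)^\sigma W$ for some $C$. So $v\le(t+C)^\sigma W$ for $t\ge1$, by Theorem \ref{comp}. If $W_1,W_2$ are positive solutions of $\cN W=0$, the same theorem gives $t^\sigma W_1\le(t+1)^\sigma W_2$ for all $t$. Hence $W_1\le W_2$, and $W_1=W_2$ by symmetry.

\subsubsection*{The case $\Yam=0$ with all $\mu_j>0$}
We have $Q\ge0$, and $Q(\varphi)\ge c\|\varphi\|_2^2$ for $\varphi$ supported far out. So the essential spectrum of $L$ is positive. If the whole spectrum were positive, $Q$ would control the $H^1$ norm, and the Sobolev inequality for $\bar g$ would give $\Yam>0$. Hence there is a positive $\Phi\in L^2$ with $L\Phi=0$. By local elliptic estimates it tends to zero at infinity. The existence of $\Phi$ also implies the maximum principle for $L$ on compact domains.

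Far out we have $L(C\psi_-+\ve\phi)\ge0$, so $\Phi\le C\psi_-+\ve\phi$ for all $\ve>0$, and thus $\Phi\le C\psi$. Together with \eqref{two} and \eqref{minimal}, this shows that $c\Phi\le v(t_0)\le C\Phi$. By Theorem \ref{comp} these bounds persist for $t\ge t_0$, so $T=\infty$.

The exponential decay on the ends justifies the identities
$$
\frac d{dt}\int v^m\Phi=0,\qquad\frac m{m+1}\,\frac d{dt}\int v^{m+1}=-\int\Phi^2|\nabla(v/\Phi)|^2 .
$$
By the interior estimates, for any $t_i\to\infty$ a subsequence of $v(t_i+\cdot)/\Phi$ converges locally smoothly. The second identity shows that the limit is constant in space. The first shows that its value is a number $c_\infty>0$ independent of time and of the sequence. So $v(t)/\Phi\to c_\infty$ locally uniformly.

Finally, apply \eqref{osc} to $v/\psi$ on $[t-1,t]$ and to $\Phi/\psi$, both of which solve equations of the form \eqref{ueq}. The oscillation of $v(t)/\Phi$ on $E(S)$ then tends to zero as $S\to\infty$, uniformly for large $t$. Hence the convergence is uniform on $M$, and $g_\infty=nm(c_\infty\Phi)^{m-1}\bar g$.

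\subsubsection*{The case $\Yam=0$ with some $\mu_j=0$}
On such an end let $\zeta=\chi(s/\ell)^k\phi$, where $0\ne\chi\in C_c^\infty((1,2);[0,1])$ and $k\ge2\kappa$ is an integer. By \eqref{model}, $|L\zeta|\le C\ell^{-2}\chi^{k-2}$, so $\int|L\zeta|^\kappa\zeta^{-\sigma}\le C\ell^{1-2\kappa}$. By \eqref{FD} and H\"older's inequality, the function
$$
J_\ell(t)=\Big(\ell^{2\kappa-1}\int v^m\zeta\Big)^{1/\kappa}
$$
is Lipschitz, with a constant $C$ independent of $\ell$. By Theorem \ref{main}(ii), $J_\ell(t)\to ct$ as $\ell\to\infty$, with $c>0$ independent of $t$. If $T$ were finite, Proposition \ref{max} would give $J_\ell(t)\le C(T-t)$. Then $ct\le C(T-t)$ for all $t<T$, which is impossible. So $T=\infty$.

Since $Q\ge0$, there is a positive solution $\Phi$ of $L\Phi=0$ on $M$ \cite[Theorem 1]{FS}. By \eqref{minimal} and Theorem \ref{comp}, $v\le C\Phi$ for $t\ge1$. With $\chi_\ell$ as in the proof of Theorem \ref{comp},
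$$
\frac m{m+1}\,\frac d{dt}\int\chi_\ell^2v^{m+1}=-Q(\chi_\ell v)+\int|\nabla\chi_\ell|^2v^2\le\frac C\ell
$$
on bounded time intervals, because $v$ is bounded there. Hence $\int v(t)^{m+1}\le\int v_0^{m+1}<\infty$ for all $t$.

Suppose that the second alternative of Lemma \ref{alt} holds, along $t_i\to\infty$. On the end with $\mu=0$ let
$$
Z=\ve(1+e^{-s/2})\phi-\ve'\sqrt s\,\phi .
$$
By \eqref{model} there is $S$ such that $LZ<0$ on $E(S)$ for all $\ve,\ve'>0$. Fix $\ve$ so that $Z\le v(t_i)$ at $s=S$, for all $i$ and $\ve'$. Given $\ve'$, choose $S'$ with $Z<0$ on $E(S')$. On $[S,S']\times Y$ we have $Lv(t_i)\ge-C/t_i\ge LZ$ for large $i$, so $v(t_i)\ge Z$ there by the maximum principle. Thus $\int_{E(S)}Z_+^{m+1}\le\int v_0^{m+1}$. The left-hand side tends to infinity as $\ve'\to0$, a contradiction. Hence $v(t)\to0$ locally uniformly.

\subsubsection*{The case $\Yam>0$}
Here all $\mu_j>0$. Put
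$$
\mathcal V(t)=\Vol(M,g(t)),\qquad\mathcal E(t)=\mathcal V^{-\frac{n-1}{n+1}}\int R_g\,d\mathrm{vol}_g=\frac{Q(v)}{a\|v\|_{m+1}^2}.
$$
For $t>0$, the functions $v$ and $v_t$ and their spatial derivatives decay exponentially. So $\mathcal E\ge\Yam$, and we may differentiate and integrate by parts to get
$$
\frac d{dt}\mathcal V^{\frac2{n+1}}=-\mathcal E,\qquad
\frac d{dt}\int R_g\,d\mathrm{vol}_g=-\frac{n-1}2\int R_g^2\,d\mathrm{vol}_g .
$$
The first identity gives $T<\infty$. Both together, with the Cauchy--Schwarz inequality, show that $\mathcal E$ is non-increasing. By Proposition \ref{max}, \eqref{rough} and dominated convergence, $\mathcal V$ is continuous on $[0,T)$ and tends to zero as $t\to T$. Thus $\mathcal V(t)^{2/(n+1)}=\int_t^T\mathcal E$, which gives both volume bounds. The time variable $\int\mathcal V^{-2/(n+1)}dt$ of the normalized flow therefore diverges as $t\to T$. \hfill$\square$

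\subsection*{Proof of Corollary \ref{sharp}}

By Theorem \ref{main}, $f(t)$ has a positive constant limit at $Y_j$ if and only if $\mu_j>0$, $\alpha_j=1$ and $\phi_j$ is constant. This means that $aR_{h(0)}=(n-1)^2/4$ on $Y_j$, which is \eqref{hyp}. In that case $\phi_j=1$ and $\beta_j\ge\beta$, which gives the expansion.

A smooth function that is $O(x^b)$ under repeated application of $x\partial_x$ and $\partial_y$ belongs to $\mathcal H_p^{r,\gamma}$ for all $r$, provided that $b>\gamma-\frac{n+1}2$. We have $\gamma+2-\frac{n+1}2<\beta\le1$, and $\partial_tf=-R_gf$ is bounded with all such derivatives. So the asserted regularity holds on $[t_0,T_0]$ for every $t_0>0$. On a short interval $[0,t_0]$, a solution with this regularity is provided by \cite[Theorem 1.1]{Ro}. That solution is continuous, and smooth for $t>0$, so it is ours by uniqueness. \hfill$\square$

\subsection*{Proof of Corollary \ref{soliton}}

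By \eqref{upper}, $v^{m-1}\le C(e^{-2s}+t)$ on $E(2)\times[0,T)$. For a lower bound, let $\theta(r)$ be smooth, zero for $r\le-1$ and positive for $r>-1$. Take it equal to $e^{-1/(1+r)}$ just to the right of $-1$, and to $e^{-kr}$ for $r\ge0$, where $k\ge2\sigma$ is large. For every $s_0\ge2$, \eqref{model} shows that $\theta(s-s_0)$ satisfies $L\theta\le0$ when $s-s_0$ is near $-1$ or non-negative. Hence $L\theta\le C\theta^m$ everywhere, with $C$ independent of $s_0$. Theorem \ref{comp} gives
$$
v\ge\big(c\,e^{-2s_0}-Ct\big)_+^\sigma\,\theta(s-s_0)\qquad\text{for all }s_0\ge2 .
$$

For $\lambda=e^{-\ell}$, the flow $\lambda^{-2}D_\lambda^*g(\lambda^2t)$ corresponds to
$$
v_\ell(s,y,t)=e^{2\sigma\ell}\,v(s+\ell,y,e^{-2\ell}t),
$$
with background metrics converging to $ds^2+h(0)$. Both bounds above hold for $v_\ell$, now for $s,s_0\ge2-\ell$. Taking $s_0$ very negative, we see that on each compact subset of $\mathbb R\times Y\times[0,\infty)$ the $v_\ell$ lie between positive constants for large $\ell$. By the interior estimates, subsequences converge locally smoothly to solutions on $\mathbb R\times Y\times[0,\infty)$ with initial datum $(nm)^{-\sigma}e^{-2\sigma s}$.

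By Theorem \ref{comp} on $\mathbb R\times Y$ there is only one such solution. So the whole family converges, and the limit is invariant under the rescalings. This invariance reads $g_j(t)=\lambda^{-2}D_\lambda^*g_j(\lambda^2t)$. Taking $\lambda=t^{-1/2}$ completes the proof. \hfill$\square$

\end{document}
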